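\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\OrV}{\otimes_k^rV}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The marked Brauer algebra over an arbitrary field]{The marked Brauer algebra and the unitary group over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The marked Brauer algebra acts on the tensor powers $\OrV$ of a hermitian space. For every ground field $k$, every dimension $n$ and every $r$, we decide whether its image is the whole centralizer algebra of the unitary group, and we give a single generator for the kernel. The main step is to find all the mixed tensor powers in which $U_n(q)$ or $GL_n(q)$ has more invariants than the algebraic group. In particular, for $n\geq 2$, the permutations span the centralizer of $GL_n(q)$ on $(\F_q^n)^{\otimes r}$ if and only if $r<n(q-1)$.
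\end{abstract}

\maketitle

\section{Introduction}

This work starts from a theorem of Elduque \cite{Eld}, which was prompted by the classification of almost hermitian manifolds in \cite{GH}. If $V$ is a complex hermitian space of dimension $n$, then the centralizer algebra of its unitary group on the real tensor power $\otimes_\R^rV$ is a quotient of an algebra of marked Brauer diagrams, and the quotient map is bijective exactly when $r\leq n$. The relations that appear for $r>n$ are not determined there.

The same construction makes sense over any field $k$. Let $K$ be either a separable quadratic field extension of $k$ or the split algebra $k\times k$, and let $\alpha\mapsto\bar\alpha$ be its nontrivial $k$-automorphism. We consider the following problem:

\medskip

\emph{Let $V$ be a free $K$-module of rank $n\geq 1$ with a nondegenerate hermitian form $h$, and let $U=U(V,h)$ be its unitary group. For which $K/k$, $n$ and $r$ do the marked diagrams span $\End_U(\OrV)$, and which relations do they satisfy there?}

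\medskip

Both questions are answered below in all cases. For $r>n$ there is a single defining relation, a sum of Gram determinants. The diagrams span if and only if $r<r_0$, where $r_0=\infty$ for infinite $k$, while for $k=\F_q$ and $K=\F_{q^2}$,
\begin{equation}\label{e:r0}
r_0=\begin{cases}
n&\text{if $q=2$ and $n\geq2$,}\\
2n-1&\text{if $q=3$ and $n\geq2$,}\\
9&\text{if $q=4$ and $n=3$,}\\
\frac12n(q+1)&\text{in the other cases with $n(q+1)$ even,}\\
\frac12(n+1)(q+1)&\text{in the other cases with $n(q+1)$ odd.}
\end{cases}
\end{equation}
For $K=\F_q\times\F_q$, the number $2r_0$ is the least even one among $n(q-1)$ and $(n+1)(q-1)$. When $r\geq r_0$ we construct new elements of the centralizer algebra, but we do not give a set of generators for it.

\medskip

Schur--Weyl duality over infinite fields of any characteristic is due to De Concini and Procesi \cite{DP}. Over $\F_q$, Benson and Doty \cite{BD} proved that the permutations span the centralizer of $GL_n(q)$ on $(\F_q^n)^{\otimes r}$ if $r<\max\{n,q\}$, and that this fails for large $r$ when $n=2$ and $q$ is prime. Our results give the exact range, which is $r<n(q-1)$ for $n\geq2$.

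Samchuck-Schnarch and Savage \cite{SS} have defined Brauer categories over arbitrary involutive superalgebras and proved first fundamental theorems for the real classical supergroups. They identify the kernels with the negligible morphisms in the semisimple cases. For the orthogonal and symplectic groups, single generators of the kernel were found by Lehrer and Zhang \cite{LZ1,LZ2} and Hu and Xiao \cite{HX}. The kernel for the walled Brauer algebras is studied in \cite{DDS,SW,AST,BEG}.

\medskip

Section 2, which contains most of the work, deals with the multilinear invariants of $U$. Its results are applied to the centralizer algebra in Section 3. Section 4 describes the diagram algebra and the kernel of its action, and ends with two examples.

\section{Invariants}

We keep the notation above and take $h$ to be linear in its first variable. Put $\tr\alpha=\alpha+\bar\alpha$ and $\langle v\mid w\rangle=\tr h(v,w)$. This is a nondegenerate symmetric $k$-bilinear form. The $U$-invariant multilinear forms
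\begin{equation}\label{e:standard}
(v_1,\ldots,v_{2r})\mapsto\prod_{l=1}^r\langle\alpha_lv_{\sigma(2l-1)}\mid v_{\sigma(2l)}\rangle\qquad(\sigma\in S_{2r},\ \alpha_l\in K)
\end{equation}
will be called \emph{standard}. There are none of odd degree. Let $\varepsilon=1$ if $K$ is a field and $\varepsilon=-1$ otherwise. Put $\cD=\emptyset$ if $k$ is infinite, and
\[
\cD=\{\,n(q+\varepsilon),\ (n+1)(q+\varepsilon),\ (2n-1)(q-1),\ 2n(q-1)\,\}
\]
if $k=\F_q$, \emph{the last two entries being omitted when $n=1$}. Our goal in this section is the following result.

\begin{theorem}\label{t:invariants}
The standard forms span the space of $U$-invariant $k$-multilinear forms $V^d\to k$ if and only if there is no $d_0\in\cD$ with $d_0\leq d$ and $d_0\equiv d\pmod2$.
\end{theorem}

For $\C/\R$ this is \cite[Theorem 2.1]{Eld}, and for other infinite fields it follows quickly from \cite{DP}. The difficulty lies in the finite fields.

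\bigbreak

We begin by extending scalars. Let $F$ be an algebraic closure of $k$, fix a $k$-algebra homomorphism $\iota:K\to F$, and put
\[
W=F\otimes_KV,\qquad G=GL(W),\qquad W_{a,b}=W^{\otimes a}\otimes(W^*)^{\otimes b}.
\]
Then $\dim_FW=n$, and $U$ is the group of $k$-points of a $k$-form of $G$. In the split case $U\cong GL_n(k)$. The map $v\mapsto(1\otimes v,\iota h(-,v))$ induces an isomorphism of $U$-modules $F\otimes_kV\cong W\oplus W^*$. We have $F\otimes_kK=F\pi\oplus F\bar\pi$, where the idempotents $\pi$ and $\bar\pi=1-\pi$ act as the projections onto $W$ and $W^*$, and
\begin{equation}\label{e:pi}
\langle\pi(w,\xi)\mid(w',\xi')\rangle=\xi'(w).
\end{equation}

We use the fundamental theorems of \cite[\S4]{DP} in the following form. The space $W_{a,b}^G$ is zero for $a\neq b$. The natural map $FS_r\to\End_G(W^{\otimes r})=W_{r,r}^G$ is onto. It is injective for $r\leq n$, and for $r>n$ its kernel is the ideal generated by $\sum_{\sigma\in S_{n+1}}(-1)^\sigma\sigma$.

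\begin{lemma}\label{l:extension}
The standard forms span the invariant multilinear forms of degree $d$ if and only if $W_{a,b}^U=W_{a,b}^G$ whenever $a+b=d$.
\end{lemma}

\begin{proof}
Taking $U$-invariants commutes with field extension. Over $F$, the space of multilinear forms of degree $d$ is a direct sum of copies of the modules $W_{a,b}$ with $a+b=d$, and each of these occurs. By \eqref{e:pi}, the $F$-span of the standard forms is the span of the complete contractions in all the summands, which is the space of $G$-invariants.
\end{proof}

\emph{Until the proof of Theorem \ref{t:invariants}, we assume that $k=\F_q$.}

\smallskip

Fix a basis $e_1,\ldots,e_n$ of $W$ coming from an orthonormal basis of $V$. Write $g^{(q)}$ for the matrix obtained by raising the entries of $g$ to the $q$th power. Then $U$ is the group of fixed points of the endomorphism $\phi$ of $G$, where $\phi(g)={}^t(g^{(q)})^{-1}$ if $\varepsilon=1$ and $\phi(g)=g^{(q)}$ if $\varepsilon=-1$. The automorphism $g\mapsto{}^tg^{-1}$ preserves $U$ and interchanges $W_{a,b}$ with $W_{b,a}$, so it is enough to treat $a\geq b$.

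\begin{theorem}\label{t:mixed}
Let $a\geq b\geq0$. Then $W_{a,b}^U\neq W_{a,b}^G$ if and only if $a-b=m(q+\varepsilon)$ for an integer $m$ and one of the following holds:
\begin{enumerate}
\item $m\geq n$;
\item $0<m<n$ and
$b\geq\begin{cases}(n-1)(q-1)-m&\text{if $\varepsilon=1$,}\\(n-1)(q-1)&\text{if $\varepsilon=-1$;}\end{cases}$
\item $m=0$, $n\geq2$ and $b\geq n(q-1)$.
\end{enumerate}
\end{theorem}

The necessity of these conditions rests on two preliminary results. The first one replaces an invariant of $U$ by a tensor that is fixed modulo $t^q$ by certain transvections. For $i\neq j$ and an indeterminate $t$, let $u_{ij}(t)$ send $e_i$ to $e_i+te_j$ and fix the other basis vectors. Weights of the diagonal torus are identified with elements of $\Z^n$. For a dominant weight $\lambda$ (that is, $\lambda_1\geq\cdots\geq\lambda_n$), let $\Delta(\lambda)$ be the Weyl module of highest weight $\lambda$, and put $\lambda^*=(-\lambda_n,\ldots,-\lambda_1)$. A lowest weight vector of $\Delta(\lambda)$ has weight $(\lambda_n,\ldots,\lambda_1)$, generates the module, and is fixed by $u_{ij}(t)$ for $i<j$.

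\begin{proposition}\label{p:Lang}
Assume that $W_{a,b}^U\neq W_{a,b}^G$. Then there is a dominant weight $\mu\neq0$ with the following property. Put
\[
\nu=(\mu_n,\ldots,\mu_1)\ \text{ if $\varepsilon=1$},\qquad \nu=-\mu\ \text{ if $\varepsilon=-1$},
\]
and let $\Delta$ be the Weyl module with a lowest weight vector $v_-$ of weight $\nu$. There is a linear map $\theta:\Delta\to W_{a,b}$ which adds $q\mu$ to weights, such that $\theta(v_-)\neq0$ and
\begin{equation}\label{e:theta}
u_{ij}(t)\theta(v)\equiv\theta(u_{ij}(t)v)\pmod{t^q}\qquad(v\in\Delta,\ i\neq j).
\end{equation}
\end{proposition}

\begin{proof}
The first step is the method of Bendel, Nakano and Pillen \cite[\S2.4]{BNP}; see also \cite{BNPPSS} for twisted groups. The Lang map $g\mapsto g\phi(g)^{-1}$ is onto \cite[Theorem 10.1]{St} and separable, so it identifies $G/U$ with $G$. Hence an element $x\in W_{a,b}^U\setminus W_{a,b}^G$ defines a nonconstant morphism $f:G\to W_{a,b}$ by $f(g\phi(g)^{-1})=gx$, and $f(gg'\phi(g)^{-1})=gf(g')$. Thus $f$ gives a nonzero $G$-invariant in $W_{a,b}\otimes(F[G]/F)$, where $G$ acts on the coordinate ring $F[G]$ through $g\mapsto(g,\phi(g))\in G\times G$.

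By the theorem of Donkin and Koppinen \cite[II.4.20]{Jan}, the $G\times G$-module $F[G]$ has an exhaustive ascending filtration with one factor $\Delta(\lambda)^*\otimes\Delta(\lambda^*)^*$ for each dominant $\lambda$. Only the factor with $\lambda=0$ has a nonzero $G\times G$-fixed vector, so $F[G]/F$ is filtered by the remaining ones. Take the first term of this filtration whose tensor product with $W_{a,b}$ contains our invariant, and project onto the corresponding factor. This gives a nonzero $G$-homomorphism
\[
\psi:\Delta(\lambda)\otimes\Delta(\lambda^*)^\phi\longrightarrow W_{a,b},\qquad\lambda\neq0,
\]
where the superscript denotes the twist by $\phi$. The second factor is the Frobenius twist $\Delta(\mu)^{(q)}$, with $\mu=\lambda$ if $\varepsilon=1$ and $\mu=\lambda^*$ if $\varepsilon=-1$. In both cases $\Delta(\lambda)=\Delta$.

Let $v_+$ be a highest weight vector of $\Delta(\mu)^{(q)}$ and put $\theta(v)=\psi(v\otimes v_+)$. The vector $v_+$ has weight $q\mu$, and $u_{ij}(t)$ acts on a Frobenius twist as the identity modulo $t^q$. So it only remains to see that $\theta(v_-)\neq0$. Let $B^-$ and $B^+$ be the opposite Borel subgroups of triangular matrices that preserve $Fv_-$ and $Fv_+$. If $\theta(v_-)=0$, then $\psi(gv_-\otimes g'v_+)=0$ whenever $g^{-1}g'\in B^-B^+$. By density this holds for all $g,g'$, which forces $\psi=0$.
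\end{proof}

The second result is combinatorial. The basis tensors
\[
w=e_{i_1}\otimes\cdots\otimes e_{i_a}\otimes e_{j_1}^*\otimes\cdots\otimes e_{j_b}^*
\]
will be called \emph{words}, and their indices \emph{letters}. Let $a_i(w)$ and $b_i(w)$ be the numbers of factors equal to $e_i$ and to $e_i^*$. The $i$th coordinate of the weight of $w$ is $a_i(w)-b_i(w)$. The words \emph{of} a tensor are those that appear in it with nonzero coefficient.

\begin{lemma}\label{l:move}
Let $y\in W_{a,b}$ be a weight vector with $u_{ij}(t)y\equiv y\pmod{t^q}$ for some $i\neq j$. Let $w$ be a word of $y$, and let $0\leq c\leq q-1$.
\begin{enumerate}
\item If $a_i(w)\geq c$, then $y$ has a word $w'$ with $a_j(w')\geq c$.
\item If $b_j(w)\geq c$, then $y$ has a word $w'$ with $b_i(w')\geq c$.
\end{enumerate}
In both cases $w'$ can be obtained from $w$ by changing some letters $i$ into $j$ and some letters $j$ into $i$. In particular, $a_l$ and $b_l$ are unchanged for $l\neq i,j$.
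\end{lemma}

\begin{proof}
The span of the words obtained from $w$ in this way is stable under $u_{ij}(t)$, and so is the span of the other words. We may therefore assume that $y$ lies in the first of these spans.

To prove (1), suppose that all the words of $y$ have $a_j<c$. Write $u_{ij}(t)=u'u''$, where $u'$ acts on the first $a$ slots and $u''$ on the last $b$. Since $u'y\equiv(u'')^{-1}y\pmod{t^q}$, the coefficient in $u'y$ of any word with $a_j\geq c$ is divisible by $t^q$.

Let $A$ be the set of slots, among the first $a$, in which $w$ has the letter $i$ or $j$. For $S\subseteq A$, let $w_S$ be the word that has $j$ on $S$, has $i$ on $A\setminus S$, and agrees with $w$ elsewhere. Let $\gamma(S)$ be its coefficient in $y$. Then $w=w_T$ for a set $T$ of size $s<c$, and $\gamma(S)=0$ unless $|S|=s$, because $y$ is a weight vector. For $|S|\geq s$, the coefficient of $w_S$ in $u'y$ is
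\[
t^{|S|-s}\,\Gamma(S),\qquad\text{where }\ \Gamma(S)=\sum_{R\subseteq S}\gamma(R).
\]
Hence $\Gamma(S)=0$ for $c\leq|S|\leq c+s$. As $a_i(w)\geq c$, there is a set $C\subseteq A\setminus T$ of size $c$. Inclusion--exclusion now gives
\[
0=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}\,\Gamma(C\cup T')=\sum_{T\subseteq R\subseteq C\cup T}\gamma(R)=\gamma(T),
\]
a contradiction. Since $u_{ij}(t)$ sends $e_j^*$ to $e_j^*-te_i^*$ and fixes the other $e_l^*$, the same argument on the last $b$ slots proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mixed}: necessity]
Take $\mu$, $\nu$ and $\theta$ as in Proposition \ref{p:Lang}. The tensor $y=\theta(v_-)$ is nonzero, of weight $\omega=q\mu+\nu$, and Lemma \ref{l:move} applies to it for every pair $i<j$. Adding the coordinates of $\omega$ we get $a-b=m(q+\varepsilon)$, with $m=\sum\mu_i\geq0$.

Assume that $m<n$. Then $\mu_1>0\geq\mu_n$, so $n\geq2$. Let $\mu_1,\ldots,\mu_\ell$ be the positive entries of $\mu$, and put
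\[
m^+=\sum_{j\leq\ell}\mu_j,\qquad m^-=-\sum_{j>\ell}\mu_j,\qquad\text{so that }m=m^+-m^-.
\]

\smallskip
\emph{Step 1.} Suppose that $\omega_n\leq-(q-1)$. Then every word of $y$ has $b_n\geq q-1$. Applying Lemma \ref{l:move}(2) successively to the pairs $(1,n),\ldots,(n-1,n)$, we reach a word with $b_j\geq q-1$ for all $j$. Thus $b\geq n(q-1)$, and (2) or (3) holds.

From now on let $\omega_n>-(q-1)$. If $\varepsilon=-1$, then $\omega=(q-1)\mu$, so $\mu_n=0$ and $\omega_1\geq q-1$. If $\varepsilon=1$, then $\mu_1+\mu_n>0$, since otherwise $\mu_n\leq-1$ and $\omega_n=(q-1)\mu_n+(\mu_1+\mu_n)\leq-(q-1)$. So in this case too $\omega_1=(q-1)\mu_1+(\mu_1+\mu_n)\geq q-1$.

Every word of $y$ therefore has $a_1\geq q-1$. For any $j>1$, Lemma \ref{l:move}(1) lets us pass from any word of $y$ to one with $a_j\geq q-1$, changing only the letters $1$ and $j$. We call this \emph{filling $j$}. Filling $2,\ldots,n$ in turn shows that $a\geq n(q-1)$, which settles the case $m=0$. It remains to prove the bound in (2).

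\smallskip
\emph{Step 2.} Suppose that $\omega_{j_0}\leq0$ for some $j_0>\ell$. This always happens if $\varepsilon=-1$. For each $j=2,\ldots,\ell$ in turn, first fill $j_0$, so that $b_{j_0}\geq a_{j_0}\geq q-1$, and then apply Lemma \ref{l:move}(2) to the pair $(j,j_0)$ to get $b_j\geq q-1$. After this, fill $\ell+1,\ldots,n$. The final word has $b_j\geq q-1$ for $2\leq j\leq\ell$, and $b_j\geq q-1-\omega_j$ for $j>\ell$. Hence
\[
b\geq(n-1)(q-1)-\sum_{j>\ell}\omega_j.
\]
The last sum is $0$ if $\varepsilon=-1$, and it is at most $m^+-qm^-\leq m$ if $\varepsilon=1$. This gives (2).

\smallskip
\emph{Step 3.} Finally, suppose that $\varepsilon=1$ and $\omega_j\geq1$ for all $j>\ell$. The numbers $\mu_j+\nu_j$ add up to $2m<2n$, so $\mu_{j_0}+\nu_{j_0}\leq1$ for some $j_0$. Replacing $j_0$ by $n+1-j_0$ if necessary, we may assume that $j_0>\ell$. From $\mu_{j_0}+\nu_{j_0}=\omega_{j_0}-(q-1)\mu_{j_0}$ we then get
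\[
\mu_{j_0}=0,\qquad\nu_{j_0}=1.
\]
We will add some slots to $y$ so that the $j_0$th coordinate of the weight becomes $0$.

The entries of $\nu$ are nondecreasing, so $I=\{i:\nu_i\in\{0,1\}\}$ is an interval. Both values occur in it. Let $s$ be the number of entries of $\nu$ equal to $1$, let $W_I$ be the span of the $e_i$ with $i\in I$, and let $L=SL(W_I)$. The $L$-submodule of $\Delta$ generated by $v_-$ is a quotient of the Weyl module $\Lambda^sW_I$ \cite[II.2.13]{Jan}. This Weyl module is simple, so we identify the two. The transvections $u_{ij}$, with $i<j$ not both in $I$, generate a group that is normalized by $L$ and fixes $v_-$. Hence they fix $\Lambda^sW_I$ pointwise. Consider
\[
z=\sum_{i_1,\ldots,i_s\in I}\theta(e_{i_1}\wedge\cdots\wedge e_{i_s})\otimes e_{i_1}^*\otimes\cdots\otimes e_{i_s}^*\ \in W_{a,b+s}.
\]
This is a nonzero vector of weight $\omega'=q\mu+\nu'$, where $\nu'$ is obtained from $\nu$ by replacing each entry $1$ by $0$. In particular,
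\[
\omega'_1=\omega_1\geq q-1,\qquad\omega'_{j_0}=0,\qquad\sum_{j>\ell}\omega'_j\leq m^+-s-qm^-.
\]

By \eqref{e:theta}, Lemma \ref{l:move} applies to $z$ for the pairs contained in $I$. For any other pair $i<j$ it applies to each tensor $\theta(e_{i_1}\wedge\cdots\wedge e_{i_s})$, and so to the words of $z$ with their last $s$ slots held fixed and not counted. In either case, every index $j>1$ can be filled in $z$.

Now repeat the procedure of Step 2 for $z$. Let $2\leq j\leq\ell$. Filling $j_0$ gives $b_{j_0}\geq q-1$. If $j\in I$, we get $b_j\geq q-1$ as before. If $j\notin I$, we get $b_j\geq q-2$, because the letter $j_0$ occurs at most once in the last $s$ slots. In this second case $\nu_j<0$, as $\nu_j\leq\nu_{j_0}=1$, so it arises at most $m^-$ times. The final word shows that
\[
b+s\geq(n-1)(q-1)-m^--(m^+-s-qm^-).
\]
That is, $b\geq(n-1)(q-1)-m+(q-2)m^-$, and (2) follows.
\end{proof}

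\begin{proof}[Proof of Theorem \ref{t:mixed}: sufficiency]
If $x\in W_{a,b}$ is fixed by $U$ but not by $G$, the same holds for its tensor product with $\sum_ie_i\otimes e_i^*$. So for each $m$ it is enough to treat the least value of $b$. Any tensor with a word of nonzero weight is moved by $G$; for $m>0$ this applies to every nonzero tensor.

As in the proof of the Chevalley--Warning theorem, we use that $\sum_{\beta\in\F_Q}\beta^e$ equals $-1$ if $e$ is a positive multiple of $Q-1$, and equals $0$ for the other $e\geq0$.

\smallskip
\emph{The case $\varepsilon=1$.} Identify $K$ with $\F_{q^2}\subset F$ and consider the $U$-invariant tensor
\[
x=\sum_{v\in V,\ h(v,v)=0}v^{\otimes a}\otimes h(-,v)^{\otimes b}.
\]
If $v=\sum v_ie_i$, then $h(v,v)=\sum v_i^{q+1}\in\F_q$, and the coefficient of a word in $x$ is
\[
\sum_{v\in V}\bigl(1-h(v,v)^{q-1}\bigr)\prod_iv_i^{a_i+qb_i}.
\]

For (2), take a word with $(a_i,b_i)=(2q-1,q-2)$ for $i\leq m$, with $a_i=b_i=q-1$ for $m<i<n$, and with $a_n=b_n=0$. It has $b=(n-1)(q-1)-m$ and $a=b+m(q+1)$, and $a_i+qb_i=q^2-1$ for $i<n$. As a polynomial in $v_n$, $h(v,v)^{q-1}$ is monic of degree $q^2-1$. So the sum over $v_n$ gives $1$, and the coefficient is $(-1)^{n-1}\neq0$.

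For (3), let $a=b=n(q-1)$ and use instead a basis in which $h(v,v)=\tr(v_1v_2^q)+\sum_{i\geq3}v_i^{q+1}$. Take a word with $a_1=2q-2$, $a_2=0$, $a_i=q-1$ for $i\geq3$, and $b_i=q-1$ for all $i$. Its weight is nonzero, and its coefficient in $x$ is
\[
\sum_{h(v,v)=0}(v_1v_2^q)^{q-1}\prod_{i\neq2}v_i^{q^2-1}.
\]
Fix nonzero values of the $v_i$ with $i\neq2$. Then $v_1v_2^q$ runs once through a set $\beta+\F_q\zeta$ with $\zeta\neq0$ and $\zeta^q=-\zeta$, so the sum over $v_2$ is $-\zeta^{q-1}=1$. The coefficient is thus $(q^2-1)^{n-1}\neq0$.

For (1), it is enough to find a nonzero $U$-invariant multilinear form on $W$ of degree $m(q+1)$. Since $\det^{q+1}=1$ on $U$, a product of $q+1$ determinants in separate sets of variables is such a form for $m=n$. Multiplying by forms of this kind, we reduce to $m=n+c$ with $0\leq c<n$.

Here we use the Cartier operator on $R=F[e_1,\ldots,e_n]$. For $f\in R$, let $\tau(f)\in R$ be the coefficient of $(e_1'\cdots e_n')^{q-1}$ in $f(e_1+e_1',\ldots,e_n+e_n')$. The top component of $R/(e_1^q,\ldots,e_n^q)$ is spanned by $(e_1\cdots e_n)^{q-1}$, and $G$ acts on it by $\det^{q-1}$. Therefore $\tau(gf)=(\det g)^{q-1}g\tau(f)$ for $g\in G$. By Lucas' theorem, $\binom e{q-1}$ is $1$ in $F$ if $e\equiv-1\pmod q$, and is $0$ otherwise. So if $f$ is homogeneous of degree $N=n(q-1)+cq$, then $\tau(f)=P_f(e_1^q,\ldots,e_n^q)$, with $P_f$ homogeneous of degree $c$ and linear in $f$.

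Under $U$, the $e_i^q$ transform in the same way as the derivations $\partial_i=\partial/\partial e_i$. Hence the multilinear form
\[
(w_1,\ldots,w_N,w_1',\ldots,w_c')\mapsto P_{w_1\cdots w_N}(\partial_1,\ldots,\partial_n)(w_1'\cdots w_c')
\]
is multiplied by $(\det g)^{q-1}$ when $g\in U$ is applied to its arguments. Its value is $1$ if $w_1\cdots w_N=(e_1\cdots e_n)^{q-1}(e_1\cdots e_c)^q$ and $w_i'=e_i$. Its product with two determinants in new variables is a nonzero invariant of degree $N+c+2n=m(q+1)$.

\smallskip
\emph{The case $\varepsilon=-1$.} For (1), take $\sum_{v\in\F_q^n}v^{\otimes m(q-1)}$. A word in which all the $a_i$ are positive multiples of $q-1$ has coefficient $(-1)^n$.

For (2) and (3), take the sum of $v^{\otimes a}\otimes\xi^{\otimes b}$ over the pairs $(v,\xi)\in\F_q^n\times(\F_q^n)^*$ with $\xi(v)=0$. The coefficient of a word is
\[
\sum_{v,\xi}\bigl(1-\xi(v)^{q-1}\bigr)\prod_iv_i^{a_i}\xi_i^{b_i},
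\]
the sum now being over all pairs. For $i<n$, let $a_i$ be a positive multiple of $q-1$ and let $b_i=q-1$. Let $a_n=0$, and let $b_n=0$ for (2) and $b_n=q-1$ for (3). Such words exist in the required degrees and have nonzero weight. The sum over $v_n$ gives $\xi_n^{q-1}$, so their coefficient is $(-1)^{2n-1}\neq0$.
\end{proof}

\bigbreak

\begin{proof}[Proof of Theorem \ref{t:invariants}]
The rational points of a connected reductive group over an infinite field are Zariski dense \cite[Corollary 18.3]{Bo}. So for infinite $k$ we have $W_{a,b}^U=W_{a,b}^G$, and Lemma \ref{l:extension} applies.

Let $k=\F_q$. For a given $m$, the degrees $a+b=2b+m(q+\varepsilon)$ that occur in Theorem \ref{t:mixed} form an arithmetic progression of difference $2$. Its first term is $m(q+\varepsilon)$ in case (1), $(2n-2+m)(q-1)$ in case (2), and $2n(q-1)$ in case (3). The last two cases occur only for $n\geq2$. Each of these progressions is contained in one of those with $m\in\{n,n+1,1,0\}$, whose first terms make up $\cD$. Lemma \ref{l:extension} gives the result.
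\end{proof}

\section{Centralizer algebra}

The field $k$ is arbitrary again. Following \cite{Eld}, we let endomorphisms of $\OrV$ act on the right. The form $\langle\,\mid\,\rangle$ extends to $\OrV$, and the rule
\begin{equation}\label{e:identification}
f(v_1,\ldots,v_{2r})=\bigl\langle(v_1\otimes\cdots\otimes v_r)T\bigm|v_{r+1}\otimes\cdots\otimes v_{2r}\bigr\rangle
\end{equation}
identifies the elements $T\in\End_U(\OrV)$ with the invariant multilinear forms $f$ of degree $2r$.

Let $\{x_l\}$ and $\{x_l'\}$ be dual $k$-bases of $V$. For $i<j$, the \emph{contraction} $c_{ij}$ replaces the factors $v_i\otimes v_j$ in the slots $i$ and $j$ by $\langle v_i\mid v_j\rangle\sum_lx_l\otimes x_l'$. Let $2r_0$ be the least even element of $\cD$, with $r_0=\infty$ if $k$ is infinite. Comparing the entries of $\cD$ gives \eqref{e:r0}, as well as the value stated in the Introduction for the split case.

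\begin{theorem}\label{t:centralizer}
The algebra $\End_U(\OrV)$ is generated by the permutations of the slots, the multiplications by elements of $K$ in each slot, and the contractions if and only if $r<r_0$.
\end{theorem}

\begin{proof}
Let $B$ be the span of the endomorphisms that correspond to standard forms. It contains the proposed generators. For $\alpha,\beta\in K$ and $v,w\in V$ we have $\langle\alpha v\mid w\rangle=\langle\bar\alpha w\mid v\rangle$ and
\begin{equation}\label{e:rules}
\sum_l\langle\alpha v\mid x_l\rangle\langle\beta x_l'\mid w\rangle=\langle\alpha\beta v\mid w\rangle,\qquad\sum_l\langle\alpha x_l\mid x_l'\rangle=n\tr\alpha.
\end{equation}
Hence $B$ is a subalgebra. A standard form with all $\alpha_l=1$ corresponds to a product $\sigma c_{12}c_{34}\cdots c_{2s-1,2s}\sigma'$, with $s\geq0$ and $\sigma,\sigma'$ permutations. The other standard forms are obtained from these by composing on both sides with multiplications by elements of $K$. So $B$ is the subalgebra generated by the given elements, and Theorem \ref{t:invariants} with $d=2r$ applies.
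\end{proof}

Taking $a=b=r$ in Theorem \ref{t:mixed} gives the sharp form of the result of Benson and Doty quoted in the Introduction, together with its unitary analogue.

\begin{corollary}\label{c:BD}
For $n\geq2$, the following are equivalent:
\begin{enumerate}
\item the permutations span $\End_{GL_n(q)}\bigl((\F_q^n)^{\otimes r}\bigr)$;
\item the permutations span $\End_{U_n(q)}\bigl((\F_{q^2}^n)^{\otimes r}\bigr)$, everything being taken over $\F_{q^2}$;
\item $r<n(q-1)$.\qed
\end{enumerate}
\end{corollary}

\section{Combinatorial description}

A Brauer diagram is a partition into pairs, called edges, of a top row of vertices $1,\ldots,r$ and a bottom row $r+1,\ldots,2r$. By a \emph{marked diagram} we mean a Brauer diagram in which each edge carries a direction and a label in $K$. Let $D_r$ be the $k$-vector space spanned by the marked diagrams, subject to two rules: a diagram is $k$-linear in each label, and it does not change if an edge is reversed and its label conjugated. Thus $D_r$ has one summand $\otimes_k^rK$ for each Brauer diagram, and its dimension is $2^r(2r-1)!!$.

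To form the product $XY$, place $X$ above $Y$ and direct the edges coherently along each path and each loop. Replace each path by an edge labelled with the product of its labels. Remove each loop, multiplying by the scalar $n\tr\alpha$, where $\alpha$ is the product of its labels. This multiplication is associative, since $(XY)Z$ and $X(YZ)$ are read from the same stack of three diagrams. Diagrams labelled by an algebra with involution are treated in general in \cite{SS}.

Attach to a marked diagram the standard form with a factor $\langle\alpha v_i\mid v_j\rangle$ for each edge $i\to j$ labelled $\alpha$. By \eqref{e:identification} and \eqref{e:rules}, this defines an algebra homomorphism
\[
\rho:D_r\longrightarrow\End_U(\OrV).
\]
For $\C/\R$, the labels $1$ and $\sqrt{-1}$ give, up to sign, the unmarked and marked edges of \cite[\S4]{Eld}, and we recover the algebra and the map defined there.

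\bigbreak

The algebra $F\otimes_kD_r$ has a basis formed by the diagrams in which every label is $\pi$. We call them \emph{oriented diagrams}. Since $\pi\bar\pi=0$ and $\tr\pi=1$, the product of two of them is zero unless the directions match along the middle row. If they match, it is the concatenation, with a factor $n$ for each loop.

Let $r>n$. Given an oriented diagram $X$ and a set $\cS$ of $n+1$ of its edges, let $A(X,\cS)$ be the sum of the $(n+1)!$ diagrams obtained by permuting the terminal vertices of the edges in $\cS$, each multiplied by the sign of the permutation. If $X$ is one of the $2^r$ orientations of the identity diagram and $\cS$ consists of its first $n+1$ edges, write $E_X=A(X,\cS)$. Define
\begin{equation}\label{e:E}
E=\sum_XE_X.
\end{equation}

This element lies in $D_r$. In the split case this is clear, as $\pi\in K$. If $K$ is a field, the oriented diagrams are defined over $\iota(K)$, and the nontrivial $k$-automorphism of this field of coefficients reverses all directions, so it permutes the $E_X$. For $r=n+1$, the form attached to $E$ is the sum of the Gram determinants $\det\bigl(h(w_i,w_j')\bigr)$ over the $2^r$ ways of ordering each pair $\{v_i,v_{r+i}\}$ as $(w_i,w_i')$. For larger $r$ one just adds identity edges.

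\begin{theorem}\label{t:presentation}
For any $K/k$, $n$ and $r$, the following hold.
\begin{enumerate}
\item $\rho$ is onto if and only if $r<r_0$.
\item $\rho$ is injective if and only if $r\leq n$. For $r>n$, its kernel is the two-sided ideal generated by $E$.
\item If $(n+1)!\neq0$ in $k$, this ideal is generated by an idempotent.
\end{enumerate}
In particular, $\End_U(\OrV)\cong D_r/D_rED_r$ for $n<r<r_0$.
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{t:invariants} for $d=2r$.

It is enough to prove (2) over $F$. The oriented diagrams with a given set $\cP$ of initial vertices correspond to the bijections from $\cP$ to its complement. By \eqref{e:pi}, their forms are the complete contractions in one summand $W_{r,r}$ of the space of multilinear forms, and different sets $\cP$ give different summands. So, as a linear map, $\rho$ becomes a direct sum of $\binom{2r}r$ copies of $FS_r\to W_{r,r}$. By the theorem of De Concini and Procesi, its kernel is zero for $r\leq n$, and is spanned by the nonzero elements $A(X,\cS)$ for $r>n$.

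Thus $\rho(E)=0$, and we must show that every $A(X,\cS)$ lies in the ideal generated by $E$. We do this by moving endpoints from one row to the other, in the spirit of \cite{LZ1,LZ2}. Suppose that the edges in $\cS$ have $n+1+s$ endpoints in the top row and $n+1-s$ in the bottom row. We use induction on $|s|$.

If $s=0$, the edges in $\cS$ have as many initial vertices in the top row as terminal vertices in the bottom row. So they can be reconnected in such a way that each of them joins the two rows, and this changes $A(X,\cS)$ at most by a sign. After multiplying by permutations on both sides, we may assume that they are the first $n+1$ edges of the identity diagram. Then exactly one summand in \eqref{e:E} matches the top row of $X$, and $A(X,\cS)=EX$.

Let $s>0$. The edges outside $\cS$ have more endpoints in the bottom row than in the top row, so one of them, say $i\to j$, joins two bottom vertices. Choose a top endpoint $p$ of an edge in $\cS$. We may assume that this edge is $p\to p'$, the other direction being treated by reversing all the arrows. Replace the edges $p\to p'$ and $i\to j$ by $i\to p'$ and $p\to j$. This gives a diagram $X'$. Let $\cS'$ be obtained from $\cS$ by replacing $p\to p'$ by $i\to p'$, so that $s$ decreases by one.

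Let $Y$ be the oriented diagram with a top edge from the column of $j$ to the column of $i$, with the bottom edge $i\to j$, and with identity edges in the other columns, directed so as to match $X'$. When any diagram of $A(X',\cS')$ is placed above $Y$, the path that starts at $p$ goes to $j$, then to $i$, and then follows the edge that starts at $i$. No loop is formed. Hence $A(X,\cS)=A(X',\cS')Y$, and the induction hypothesis applies. For $s<0$ the two rows exchange their roles. This proves (2).

For (3), let $X$ be an orientation of the identity diagram in which exactly $l$ of the first $n+1$ edges point downwards, and put $\kappa_X=l!\,(n+1-l)!$. We claim that $E_X^2=\kappa_XE_X$ (compare \cite[Proposition 4.3]{AST}). We may assume that $r=n+1$. Then $E_X$ spans the part of the kernel with the same initial vertices as $X$. So for each diagram $Z$ occurring in $E_X$, the product $E_XZ$ is a multiple of $E_X$, and the scalar is the coefficient of $X$ in $E_XZ$. This coefficient is $0$ if $Z$ has an edge inside a row. Otherwise $Z$ is one of the $\kappa_X$ permutations that respect the directions, and the coefficient is its sign, which is also its coefficient in $E_X$. The claim follows.

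Since $E_XE_{X'}=0$ for $X\neq X'$, the element $\widetilde E=\sum_X\kappa_X^{-1}E_X$ is an idempotent in the kernel, and $E=E\widetilde E$. It lies in $D_r$ because $\kappa_X$ does not change when all directions are reversed.
\end{proof}

By \eqref{e:r0}, when $K$ is a field we have $r_0>n$ unless $k=\F_2$ and $n\geq2$, in which case $r_0=n$. So \cite[Proposition 4.1]{Eld} extends to all separable quadratic field extensions with exactly one family of exceptions.

\begin{corollary}
Let $K$ be a field. Then $\rho$ is an isomorphism if and only if $r\leq n$, except that for $k=\F_2$ and $r=n\geq2$ it is injective but not onto.\qed
\end{corollary}

\begin{example}
Let $K/k=\C/\R$ and $n=1$. Write $J_l$ for the multiplication by $\sqrt{-1}$ in the $l$th slot and $\sigma_1$ for the transposition of the first two slots, and use the same symbols for their diagrams. Then
\[
E=1-\tfrac12(1-J_1J_2)\sigma_1-\tfrac12(c_{12}-J_1c_{12}J_1).
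\]
For every $r\geq2$, the centralizer algebra of $U(1)$ on $\otimes_\R^r\C$ is obtained from the marked Brauer algebra by imposing $E=0$.
\end{example}

\begin{example}
Let $K/k=\F_4/\F_2$ and $n=2$, so that $r_0=2$. In an orthonormal basis, $U$ is the group of monomial matrices. It fixes $\sum_ie_i\otimes e_i\otimes e_i^*\otimes e_i^*$, which is not a combination of the two complete contractions in $W_{2,2}$. This is the smallest of the exceptions in the last corollary.
\end{example}

\end{document}
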